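\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Set}{\text{-}\mathsl{Set}}
\newcommand{\mathsl}[1]{\mbox{\slshape #1}}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\down}{^{\downarrow}}
\renewcommand{\phi}{\varphi}

\title{A direct proof of the characterizations of\\ Morita equivalent inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Funk, Lawson and Steinberg that strong, topos, semigroup and enlargement Morita equivalence of inverse semigroups coincide.
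Unitary and \'etale actions are treated together.
If $\Phi$ is an equivalence from the actions of $S$ to the actions of $T$, of either kind, then the isomorphisms between principal subactions of $\Phi(S)\sqcup T$ form a common enlargement of $S$ and $T$.
An enlargement contains an equivalence biset, and tensoring with that biset gives equivalences of both kinds.
The proof uses no presheaves, profunctors or Cauchy completions.
\end{abstract}

\section{Introduction}\label{intro}

Morita's theorem \cite{Morita} converts a statement about categories, that two unital rings have equivalent categories of modules, into a statement about elements, that the rings are linked by an invertible bimodule.
One may also express the relationship by placing both rings inside a third as full corners.
Banaschewski \cite{Ban} and Knauer \cite{Kn} found the corresponding theory for monoids, and Talwar \cite{Tal} carried it over to semigroups with local units.

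Our subject is the form this theory takes for {\em inverse semigroups}: semigroups $S$ in which every element $s$ has exactly one companion $s^*$ with $ss^*s=s$ and $s^*ss^*=s^*$.
The idempotents of $S$ commute, and so form a meet-semilattice $E(S)$.
The {\em natural partial order} is given by $s\leq t$ when $s=ts^*s$.
These elementary facts may be found in \cite{Lbook}.

By an {\em $S$-set} we mean a set, possibly empty, with a right action of $S$, and by an {\em $S$-map} an equivariant function.
An $S$-set $M$ is {\em unitary} if $MS=M$.
This is the same as asking that each element be fixed by some idempotent, since $s^*s$ fixes $ms$.
An {\em $(S,T)$-biset} $X$ carries a left action of $S$ and a right action of $T$ that commute.
The $T$-set $M\otimes_S X$ is the quotient of $M\times X$ by the relations $ms\otimes x=m\otimes sx$, with $(m\otimes x)t=m\otimes xt$.

Four relations between inverse semigroups $S$ and $T$ go by the name of Morita equivalence.
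We recall them in turn, with the terminology of \cite{FLS}.

\medskip\noindent
{\bf 1. Strong Morita equivalence}
\medskip

This relation, due to Steinberg \cite{St}, holds when there is an {\em equivalence biset}.
That is an $(S,T)$-biset $X$ with surjections $\ip{-}{-}\colon X\times X\to S$ and $[-,-]\colon X\times X\to T$ satisfying, for all $x,y,z\in X$, $s\in S$ and $t\in T$,
\[
\begin{array}{llll}
\text{(M1)}& \ip{sx}{y}=s\ip{x}{y},\qquad & \text{(M4)}& [x,yt]=[x,y]t,\\
\text{(M2)}& \ip{y}{x}=\ip{x}{y}^*, & \text{(M5)}& [x,y]=[y,x]^*,\\
\text{(M3)}& \ip{x}{x}x=x, & \text{(M6)}& x[x,x]=x,\\
\text{(M7)}& \ip{x}{y}z=x[y,z].
\end{array}
\]

\medskip\noindent
{\bf 2. Topos Morita equivalence}
\medskip

An {\em \'etale $S$-set} \cite{FS} is an $S$-set $M$ with a function $p\colon M\to E(S)$ such that
\[
mp(m)=m\quad\text{and}\quad p(ms)=s^*p(m)s.
\]
Together with the $S$-maps that preserve $p$, these form a category $\B(S)$, the {\em classifying topos} of $S$.
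The second relation holds when $\B(S)$ and $\B(T)$ are equivalent categories.

\medskip\noindent
{\bf 3. Semigroup Morita equivalence}
\medskip

An $S$-set $M$ is {\em closed} if the map $M\otimes_S S\to M$, $m\otimes s\mapsto ms$, is bijective.
Write $S\Set$ for the category of closed $S$-sets and all $S$-maps.
The third relation, which is Talwar's, holds when $S\Set$ and $T\Set$ are equivalent categories.

\medskip\noindent
{\bf 4. Enlargement Morita equivalence}
\medskip

In a groupoid we identify objects with identity arrows, and $gh$ is defined when the domain $\dom(g)$ equals the range $\ran(h)$.
An {\em ordered groupoid} is a small groupoid with a partial order on its arrows such that multiplication and inversion are monotone, and such that for each object $e\leq\dom(g)$ there is exactly one arrow $(g|e)\leq g$ with domain $e$.
It follows that $\dom$ and $\ran$ are monotone, and that for $e\leq\ran(g)$ there is exactly one arrow $(e|g)\leq g$ with range $e$.
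The elements of $S$ form an ordered groupoid $G(S)$ under the natural partial order, with $\dom(s)=s^*s$, $\ran(s)=ss^*$ and the product of $S$.

An ordered groupoid $K$ is an {\em enlargement} \cite{Lenl} of a subgroupoid $H$, taken with the induced order, if $H$ is full, is an order ideal, and meets every isomorphism class of objects of $K$.
The fourth relation holds when some $K$ is an enlargement of copies of both $G(S)$ and $G(T)$.
Such a $K$ is {\em bipartite} if each of its objects belongs to exactly one of the two copies.

\medskip
Funk, Lawson and Steinberg \cite{FLS} proved that the four relations are the same.
Their argument treats the two categories of actions by different means.
For \'etale actions it passes to presheaves on a left cancellative category $L(S)$ and applies the theory of profunctors.
For closed actions it proves an equivalence with presheaves on the Cauchy completion $C(S)$, and a span construction then connects $L(S)$ with $C(S)$.
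Later treatments, such as those of Afara and Lawson \cite{AL} and Uchimura \cite{U}, quote the theorem from \cite{FLS}.

Our purpose is to prove it directly, as Theorem~\ref{main}, by the cycle
\[
\text{topos or semigroup}\ \Longrightarrow\ \text{enlargement}\ \Longrightarrow\ \text{strong}\ \Longrightarrow\ \text{topos and semigroup}.
\]
The simplification has two sources.
First, we attach to every action $W$ an ordered groupoid $\I(W)$ of partial bijections, in a way that is invariant under equivalence of categories.
An equivalence $\Phi$ of either kind then has the ready-made enlargement $\I(\Phi S\sqcup T)$, whose arrows are functions ordered by restriction.
Second, the single identity (\ref{key}) shows that tensoring with an equivalence biset is invertible, again for both kinds of action.
The categories $L(S)$ and $C(S)$ appear only in the corollary of \S\,\ref{comp}.
The further results of \cite{FLS} on presheaves and monadicity are not needed, and we do not reprove them.

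Several ingredients have a history.
Recognizing the actions $eS$ by projectivity is the method of \cite{Ban,Kn}, and is used in \cite{Tal,FLS}.
The construction of inverse semigroups and ordered groupoids from isomorphisms between subobjects goes back at least to Leech \cite{Leech} and Lawson \cite{Llc}; see also Funk \cite{Funk} for the topos setting.
The closest precedent for Proposition~\ref{one} is the enlargement built in \cite{FLS}, in the topos case, from isomorphisms between representable presheaves.
The biset of Proposition~\ref{two} is theirs, and the calculation in Lemma~\ref{sep} occurs inside one of their proofs.
The identities of Lemma~\ref{ids} are Steinberg's \cite{St}, and so is the case $M=S$ of the isomorphism in Proposition~\ref{three}, in the form $X\otimes_T\overline X\cong S$.
Everything needed for the theorem is proved below.

\section{The four notions coincide}\label{proof}

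Throughout, $S$ and $T$ are inverse semigroups.
We collect the facts about actions in \S\,\ref{prelim}, and then give one subsection to each implication.

\subsection{Preliminaries on actions}\label{prelim}

\begin{lemma}\label{sep}
Let $m$ and $n$ be elements of a unitary $S$-set.
If $ms=ns$ for all $s\in S$, then $m=n$.
\end{lemma}
\begin{proof}
Take idempotents with $me=m$ and $nf=n$.
Then
\[
m=me=ne=nfe=mfe=mef=mf=nf=n.\qedhere
\]
\end{proof}

As a first consequence we recover Talwar's observation that {\em the closed $S$-sets are the unitary ones}.
The map $M\otimes_S S\to M$ is onto exactly when $M$ is unitary.
It is always injective, by the lemma, because $M\otimes_S S$ is unitary and $(m\otimes s)u=ms\otimes u$ for all $u\in S$.

From now on $\A(S)$ stands for either $S\Set$ or $\B(S)$, and the words {\em object} and {\em morphism} refer to this category.
In both cases the objects are unitary, and sub-$S$-sets and disjoint unions of objects are again objects.
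The $S$-set $S$ is an object, with $p(s)=s^*s$ in the \'etale case, and hence so is $eS$ for each idempotent $e$.

Given an element $m$ of an object $M$ and an idempotent $e$, consider the $S$-map
\[
\widehat m\colon eS\to M,\qquad s\mapsto ms.
\]
In $S\Set$ it is always a morphism.
In $\B(S)$ it is a morphism when $e=p(m)$, since then $p(ms)=s^*es=s^*s$ for $s\in eS$.
Thus in both categories every element of $M$ lies in the image of some morphism $eS\to M$.

\begin{lemma}\label{mono}
Every injective $S$-map between objects is a morphism, and the monomorphisms are precisely these maps.
\end{lemma}
\begin{proof}
In an \'etale $S$-set, $p(m)$ is the least idempotent fixing $m$, for $me=m$ implies $p(m)=ep(m)e\leq e$.
If $\phi$ is an injective $S$-map, then $m$ and $\phi(m)$ are fixed by the same idempotents, so $\phi$ preserves $p$.
This proves the first assertion, and injective morphisms are clearly monic.

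Let $\phi$ be monic and suppose that $\phi(m)=\phi(n)$, so that $\phi\widehat m=\phi\widehat n$ on every $eS$.
In $S\Set$ we may cancel $\phi$ for every $e$, and Lemma~\ref{sep} gives $m=n$.
In $\B(S)$ we may cancel it for $e=p(m)=p(n)$, and then $m=me=ne=n$.
\end{proof}

So the isomorphisms are the bijective $S$-maps between objects, and the subobjects of an object correspond exactly to its sub-$S$-sets.
Call an object {\em principal} if it is isomorphic to $eS$ for some $e\in E(S)$.
Call a family of morphisms into $P$ a {\em cover} if there is no proper subobject of $P$ through which they all factor.
By Lemma~\ref{mono}, this just says that the union of their images is $P$.

\begin{lemma}\label{principal}
An object $P$ is principal if and only if every cover of $P$ has a member with a section.
Consequently, any equivalence $\A(S)\to\A(T)$ preserves and reflects principal objects.
\end{lemma}
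\begin{proof}
In a cover of $eS$, some member $\phi\colon M\to eS$ has $\phi(m)=e$ for some $m$.
The $S$-map $\widehat m\colon eS\to M$ satisfies $\phi\widehat m(s)=es=s$.
It is therefore injective, hence a morphism, and it is a section of $\phi$.

Conversely, the morphisms $eS\to P$, for varying $e$, form a cover.
If one of them, $\phi$, has a section $\sigma$, then $P=\phi(e)S$.
Putting $a=\sigma\phi(e)$, we get $P\cong\sigma(P)=aS=aa^*S$.
The last assertion holds because the criterion is purely categorical.
\end{proof}

\subsection{Topos or semigroup equivalence implies enlargement equivalence}

For an object $W$, let $\I(W)$ be the groupoid whose objects are the principal sub-$S$-sets of $W$ and whose arrows are the bijective $S$-maps between them.
Write $\theta\leq\eta$ when $\theta$ is a restriction of $\eta$.
If $P$ is a principal sub-$S$-set of the domain of $\eta$, then $\eta(P)\cong P$ is principal too, so $\eta$ has exactly one restriction with domain $P$.
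Composition and inversion are plainly monotone.
Hence $\I(W)$ is an ordered groupoid.

The next lemma is a form of the Wagner--Preston theorem.

\begin{lemma}\label{wp}
$\I(S)\cong G(S)$ as ordered groupoids.
\end{lemma}
\begin{proof}
A principal sub-$S$-set of $S$ has the form $aS=aa^*S$.
So the objects of $\I(S)$ are the right ideals $eS$, which are distinct for distinct idempotents $e$.
Left multiplication by $s$ gives an arrow $\lambda_s\colon s^*sS\to ss^*S$ with inverse $\lambda_{s^*}$, and $\lambda_s(s^*s)=s$.

Let $\theta$ be any arrow, with domain $dS$, and put $s=\theta(d)$.
Then $\theta$ is left multiplication by $s$.
Since $sd=s$, we have $s^*s\in dS$, and $\theta(s^*s)=s=\theta(d)$ forces $s^*s=d$.
Hence $\theta=\lambda_s$, and $s\mapsto\lambda_s$ is an isomorphism of groupoids.
Finally, $\lambda_s\leq\lambda_t$ means that $s^*s\leq t^*t$ and $ts^*s=s$, which is to say $s\leq t$.
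\end{proof}

\begin{lemma}\label{transport}
If $\Phi\colon\A(S)\to\A(T)$ is an equivalence, then $\I(W)\cong\I(\Phi W)$ for every object $W$.
\end{lemma}
\begin{proof}
An equivalence induces isomorphisms between posets of subobjects.
So, on identifying $\Phi P$ with its image in $\Phi W$, we obtain a bijection $P\mapsto\Phi P$ from the sub-$S$-sets of $W$ to the sub-$T$-sets of $\Phi W$, under which inclusions correspond to inclusions.
By Lemma~\ref{principal} it restricts to a bijection between the principal ones.
As $\Phi$ is full and faithful, $\theta\mapsto\Phi\theta$ is an isomorphism of groupoids.
The relation $\theta\leq\eta$ says that $\theta$, $\eta$ and two inclusions form a commuting square, and $\Phi$ preserves and reflects this.
\end{proof}

\begin{proposition}\label{one}
If $\Phi\colon\A(S)\to\A(T)$ is an equivalence, then
\[
K=\I(\Phi S\sqcup T)
\]
is a bipartite enlargement of $G(S)$ and $G(T)$.
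\end{proposition}
\begin{proof}
The full subgroupoids $\I(\Phi S)$ and $\I(T)$ are order ideals of $K$.
They are copies of $G(S)$ and $G(T)$ by Lemmas~\ref{wp} and~\ref{transport}.
An object $P$ of $K$ is generated by one element, so it lies in exactly one of the two summands.
Being principal, $P$ is isomorphic to some $fT\subseteq T$.
Since $\Phi$ is essentially surjective and reflects principal objects, $P$ is also isomorphic to some $\Phi(eS)\subseteq\Phi S$.
\end{proof}

\subsection{Enlargement equivalence implies strong equivalence}

If $g$ and $h$ are arrows of an ordered groupoid and the meet $e=\dom(g)\wedge\ran(h)$ exists in the poset of objects, their {\em pseudoproduct} is $g\circ h=(g|e)(e|h)$.
It equals $gh$ when the latter is defined, it satisfies $(g\circ h)^{-1}=h^{-1}\circ g^{-1}$, and in $G(S)$ it is the multiplication of $S$.
The following is standard \cite[\S 4.1]{Lbook}, and we include the proof for completeness.

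\begin{lemma}\label{assoc}
$(g\circ h)\circ k=g\circ(h\circ k)$ whenever both sides are defined.
\end{lemma}
\begin{proof}
Multiplication of subsets of a groupoid is associative, and an arrow $g$ is determined by $g\down=\{g'\colon g'\leq g\}$.
So it is enough to show that $g\down h\down=(g\circ h)\down$.
Let $e=\dom(g)\wedge\ran(h)$.
If $g'\leq g$ and $h'\leq h$ are composable, then $\dom(g')=\ran(h')\leq e$.
Uniqueness of restrictions gives $g'\leq(g|e)$ and $h'\leq(e|h)$, whence $g'h'\leq g\circ h$.
Conversely, given $l\leq g\circ h$, let $h'$ be the restriction of $(e|h)$ to $\dom(l)$, and $g'$ the restriction of $(g|e)$ to $\ran(h')$.
Then $g'h'\leq g\circ h$ has the same domain as $l$, so it equals $l$.
\end{proof}

\begin{proposition}\label{two}
If $G(S)$ and $G(T)$ have a common enlargement $K$, then there is an equivalence biset for $S$ and $T$.
\end{proposition}
\begin{proof}
For $A,B\in\{S,T\}$, let $K_{AB}$ be the set of arrows with range in $E(A)$ and domain in $E(B)$.
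By fullness, $K_{SS}=S$ and $K_{TT}=T$.
Each of the semilattices $E(S)$ and $E(T)$ is an order ideal in the poset of objects of $K$, so its meets are meets in that poset.
Also $\ran(g\circ h)\leq\ran(g)$ and $\dom(g\circ h)\leq\dom(h)$.
The pseudoproduct therefore gives everywhere defined maps $K_{AB}\times K_{BC}\to K_{AC}$, which are associative by Lemma~\ref{assoc}.

Thus $X=K_{ST}$ is an $(S,T)$-biset under $\circ$, and we may define
\[
\ip{x}{y}=x\circ y^{-1}\in S,\qquad [x,y]=x^{-1}\circ y\in T.
\]
Axioms (M1), (M4) and (M7) are instances of associativity.
Axioms (M2) and (M5) are the rule for inverting a pseudoproduct, and (M3) and (M6) both read $xx^{-1}x=x$.
Given $s\in S$, the object $s^*s$ is isomorphic to an object of $G(T)$.
So there is $x\in X$ with $\ran(x)=s^*s$, and then $\ip{sx}{x}=s$.
Likewise, given $t\in T$, there is $x\in X$ with $\dom(x)=tt^*$, and then $[x,xt]=t$.
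\end{proof}

\subsection{Strong equivalence implies topos and semigroup equivalence}

Let $X$ be an equivalence biset for $S$ and $T$.

\begin{lemma}\label{ids}
For all $x,y\in X$, $s\in S$ and $t\in T$:
\begin{enumerate}
\item $\ip{x}{sy}=\ip{x}{y}s^*$ and $[xt,y]=t^*[x,y]$;
\item $\ip{x}{x}$ and $[x,x]$ are idempotents;
\item $\ip{xt}{y}=\ip{x}{yt^*}$ and $[sx,y]=[x,s^*y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we prove the first statement, the second being its mirror image.
Part (1) follows from (M1) and (M2), and part (2) from (M1) and (M3).
For (3), use (M7) and (1) to get
\[
\ip{xt}{y}z=xt[y,z]=x[yt^*,z]=\ip{x}{yt^*}z
\]
for all $z\in X$.
By (M1), the elements $\ip{xt}{y}$ and $\ip{x}{yt^*}$ then have the same product with every $\ip{z}{w}$, that is, with every element of $S$.
Now apply Lemma~\ref{sep} to the $S$-set $S$.
\end{proof}

Let $\overline X$ be the set $X$ with the actions $t\cdot x=xt^*$ and $x\cdot s=s^*x$, and with the two brackets interchanged.
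This is an equivalence biset for $T$ and $S$.
Indeed, its axioms (M1) and (M4) are Lemma~\ref{ids}(1), its axiom (M7) reads $z[y,x]=\ip{z}{y}x$, and the others are immediate.
Repeating the construction returns $X$.

\begin{proposition}\label{three}
The functors $F=-\otimes_S X$ and $\overline F=-\otimes_T\overline X$ give an equivalence between $S\Set$ and $T\Set$, and also an equivalence between $\B(S)$ and $\B(T)$.
\end{proposition}
\begin{proof}
By symmetry, it suffices to show in each case that $F$ takes values in the right category and that $\overline FF$ is isomorphic to the identity.

Let $M$ be a unitary $S$-set.
Since $[x,x]$ fixes $m\otimes x$, the $T$-set $FM$ is unitary, and in the same way so is $\overline FFM$.
In the latter we have
\[
m\otimes xt\otimes y=m\otimes x\otimes yt^*\quad\text{and}\quad
(m\otimes x\otimes y)s=m\otimes x\otimes s^*y.
\]
By (M1) and Lemma~\ref{ids}, the formula
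\[
\mu\colon\overline FFM\to M,\qquad m\otimes x\otimes y\mapsto m\ip{x}{y},
\]
gives a well-defined $S$-map, natural in $M$.
It is onto because $MS=M$ and $\ip{-}{-}$ is onto.
For $w=m\otimes x\otimes y$ and $u,z\in X$, two uses of (M7) give
\begin{equation}\label{key}
\begin{split}
w\ip{u}{z}&=m\otimes x\otimes\ip{z}{u}y=m\otimes x\otimes z[u,y]\\
&=m\otimes x[y,u]\otimes z=m\otimes\ip{x}{y}u\otimes z=\mu(w)\otimes u\otimes z.
\end{split}
\end{equation}
Hence $\mu(w)=\mu(w')$ implies $ws=w's$ for all $s\in S$, and so $w=w'$ by Lemma~\ref{sep}.
Thus $\mu$ is bijective, which settles the unitary case.

Now let $M$ be \'etale, and define
\[
q(m\otimes x)=[x,p(m)x].
\]
By Lemma~\ref{ids} this is the idempotent $[p(m)x,p(m)x]$.
It is well defined because
\[
[x,p(ms)x]=[x,s^*p(m)sx]=[sx,p(m)sx].
\]
We have $q(m\otimes xt)=t^*q(m\otimes x)t$ by (M4) and Lemma~\ref{ids}(1).
Moreover $x[x,p(m)x]=\ip{x}{x}p(m)x=p(m)x$, so that
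\[
(m\otimes x)\,q(m\otimes x)=m\otimes p(m)x=m\otimes x.
\]
Thus $FM$ is \'etale, and if $\phi$ preserves $p$, then $F\phi$ evidently preserves $q$.
So $F$ defines a functor $\B(S)\to\B(T)$, and by symmetry $\overline F$ defines one in the other direction.
The map $\mu$ is now a bijective $S$-map between \'etale $S$-sets, hence an isomorphism in $\B(S)$ by Lemma~\ref{mono}.
\end{proof}

The cycle of implications is complete.

\begin{theorem}[Funk--Lawson--Steinberg]\label{main}
For inverse semigroups $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are strongly Morita equivalent;
\item $S$ and $T$ are topos Morita equivalent;
\item $S$ and $T$ are semigroup Morita equivalent;
\item $S$ and $T$ are enlargement Morita equivalent;
\item $G(S)$ and $G(T)$ have a bipartite common enlargement.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{three}, (1) implies both (2) and (3).
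By Proposition~\ref{one}, each of (2) and (3) implies (5), which is a special case of (4).
By Proposition~\ref{two}, (4) implies (1).
\end{proof}

\section{Complements}\label{comp}

Two further criteria from \cite{FLS} follow quickly.
The {\em Cauchy completion} $C(S)$ has the idempotents of $S$ as objects and the elements $s\in eSd$ as arrows $d\to e$, composed by multiplication.
The arrows with $s^*s=d$ form a subcategory $L(S)$.
Here, and only here, we use the result, essentially due to Loganathan \cite{Log}, that $\B(S)$ is equivalent to the category of contravariant functors from $L(S)$ to sets.

\begin{corollary}
The conditions of Theorem~\ref{main} hold if and only if $C(S)$ is equivalent to $C(T)$, and if and only if $L(S)$ is equivalent to $L(T)$.
\end{corollary}
\begin{proof}
The $S$-maps $dS\to eS$ are the left multiplications by elements of $eSd$.
So $C(S)$ is equivalent to the full subcategory of principal objects of $S\Set$.
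By Lemma~\ref{principal}, semigroup Morita equivalence therefore implies $C(S)\simeq C(T)$.

An arrow $s\colon d\to e$ of $C(S)$ is monic exactly when $s^*s=d$.
If this equation holds, then $s^*$ is a left inverse of $s$; and if $s$ is monic, we may cancel it from $s(s^*s)=sd$.
Thus $L(S)$ is the subcategory of monomorphisms of $C(S)$, and $C(S)\simeq C(T)$ implies $L(S)\simeq L(T)$.
This in turn gives $\B(S)\simeq\B(T)$ by Loganathan's result.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AL} B.~Afara and M.~V.~Lawson, Morita equivalence of inverse semigroups, {\em Period. Math. Hungar.} {\bf 66} (2013), 119--130; arXiv:1104.2460.

\bibitem{Ban} B.~Banaschewski, Functors into categories of $M$-sets, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 38} (1972), 49--64.

\bibitem{Funk} J.~Funk, Semigroups and toposes, {\em Semigroup Forum} {\bf 75} (2007), 480--519.

\bibitem{FLS} J.~Funk, M.~V.~Lawson and B.~Steinberg, Characterizations of Morita equivalent inverse semigroups, {\em J. Pure Appl. Algebra} {\bf 215} (2011), 2262--2279; arXiv:0906.0855.

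\bibitem{FS} J.~Funk and B.~Steinberg, The universal covering of an inverse semigroup, {\em Appl. Categ. Structures} {\bf 18} (2010), 135--163.

\bibitem{Kn} U.~Knauer, Projectivity of acts and Morita equivalence of monoids, {\em Semigroup Forum} {\bf 3} (1972), 359--370.

\bibitem{Lenl} M.~V.~Lawson, Enlargements of regular semigroups, {\em Proc. Edinburgh Math. Soc.} {\bf 39} (1996), 425--460.

\bibitem{Lbook} M.~V.~Lawson, {\em Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem{Llc} M.~V.~Lawson, Ordered groupoids and left cancellative categories, {\em Semigroup Forum} {\bf 68} (2004), 458--476.

\bibitem{Leech} J.~Leech, Constructing inverse monoids from small categories, {\em Semigroup Forum} {\bf 36} (1987), 89--116.

\bibitem{Log} M.~Loganathan, Cohomology of inverse semigroups, {\em J. Algebra} {\bf 70} (1981), 375--393.

\bibitem{Morita} K.~Morita, Duality for modules and its applications to the theory of rings with minimum condition, {\em Sci. Rep. Tokyo Kyoiku Daigaku Sect. A} {\bf 6} (1958), 83--142.

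\bibitem{St} B.~Steinberg, Strong Morita equivalence of inverse semigroups, {\em Houston J. Math.} {\bf 37} (2011), 895--927; arXiv:0901.2696.

\bibitem{Tal} S.~Talwar, Morita equivalence for semigroups, {\em J. Austral. Math. Soc. Ser. A} {\bf 59} (1995), 81--111.

\bibitem{U} T.~Uchimura, Inverse sets and inverse correspondences over inverse semigroups, arXiv:2404.06163.

\end{thebibliography}
}

\end{document}
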